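# First order, tricritical or Ising-like? The partition of negative-φ⁴ Hamiltonians at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the three-dimensional Polchinski equation, in the local potential approximation, for all sextic bare potentials and for potentials of higher degree with the same sign pattern. No coupling is assumed small and the flow is not truncated. We prove that for each negative φ⁴-coefficient exactly one value of the stabilizing coefficient is tricritical. Below it the order parameter jumps. Above it the transition is continuous and the flow converges to a Wilson–Fisher fixed point. At it the flow reaches the Gaussian fixed point with a universal logarithmic law.

---

Hamiltonians with a negative φ⁴-coefficient were brought into the debate on Coulombic criticality by Brilliantov, Valleau, Bagnuls and Bervillier [1], who obtained one from the restricted primitive model (RPM). Integrating the sharp-cutoff renormalization group (RG) equation numerically in the local potential approximation, they found a first-order, an Ising-like and a tricritical trajectory. They concluded that the tricritical surface separates the first two behaviors. Large coefficients were out of reach, because that equation becomes singular. Simulations have since favored Ising behavior for the RPM [2], but the RG question concerns any system with competing couplings.

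The numerical picture was developed in [3], and analytic solutions exist for infinitely many field components [4]. Felder constructed nontrivial fixed points of the local potential equation [5]. On the lattice, a tricritical point with Gaussian decay has been constructed at weak coupling, while its uniqueness and its role as the junction of two transition lines were left as conjectures [6]. For the Blume–Capel model the existence of a tricritical point is known [7]. We know of no proof of the partition proposed in [1] for the one-component flow.

This letter proves that partition, with uniqueness of the dividing point, at all couplings. We use the smooth-cutoff (Polchinski) form of the approximation [5,8], which accepts arbitrarily large coefficients:

$$\dot v=v''-v'^2-\tfrac12yv'+3v,\qquad v(y,0)=V(y).\tag{1}$$

Here $y$ is the dimensionless field and the dot is the derivative in the RG scale $l$. Two explicit fixed points are the Gaussian one, $v=0$, and the high-temperature one, $v_\infty=y^2/2-1/3$. By a *Wilson–Fisher fixed point* we mean an even stationary solution on $\mathbb R$, bounded below, with a local maximum at $0$ and exactly one critical point in $y>0$.

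Put $x=e^{-l/2}y$, $U(x,l)=e^{-3l}v(y,l)$ and $\sigma=e^{2l}-1$. The pressure in an external field $h$ and the spontaneous order parameter are

$$p(h)=\lim_{l\to\infty}p(h,l),\qquad p(h,l)=\tfrac12\sigma h^2-U(\sigma h,l),\qquad m=p'(0^+).\tag{2}$$

Adding a constant $c$ to $V$ only adds $ce^{3l}$ to $v$. We always choose $c$ so that $\min_yv$ stays bounded, which is shown below to be possible.

We call $V$ *admissible* if it is an even polynomial of degree at least four, with positive leading coefficient, such that $V-c$ changes sign at most three times on $y>0$ for every $c$. Let $\gamma$ denote the centered Gaussian measure of variance 2, and also its density. Let $H_6=y^6-30y^4+180y^2-120$.

**Theorem 1.** *Every admissible potential is of exactly one of the following types. Limits of $v$ are locally uniform in $y$, as $l\to\infty$.*

- **HT:** $v\to v_\infty$ *and* $m=0$.
- **LT:** $v\to+\infty$ *and* $m>0$.
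- **A:** $v\to v_\infty$ *and* $m>0$. *The central well coexists with two outer wells.*
- **B:** $v$ *converges to a Wilson–Fisher fixed point,* $m=0$, *and* $p(h)\asymp h^{6/5}$ *as* $h\downarrow0$, *that is,* $\delta=5$.
- **C:** $v\to0$, $m=0$, *and* $l\,(1-e^{-v})\to H_6/28800$ *in* $L^2(\gamma)$.

As initial conditions we take

$$V=ry^2+uN(y)+gG(y),\qquad r,u\in\mathbb R,\quad g>0.\tag{3}$$

Here $N$ and $G$ are fixed nonzero even polynomials with nonnegative coefficients. Every power in $N$ is at least four and is lower than every power in $G$. These potentials are admissible by Descartes' rule of signs. The choice $N=y^4$, $G=y^6$ gives all sextics. The general case has the sign pattern inferred in [1] for the RPM: a block of negative coefficients followed by positive ones.

**Theorem 2.** *For each $(u,g)$ there is a finite $r_c(u,g)$ such that $V$ is of type HT for $r>r_c$, while $m>0$ for $r<r_c$. There is a continuous, strictly decreasing bijection $u_t:(0,\infty)\to(-\infty,0)$ such that the following holds at $r=r_c$.*

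**A** *If $u<u_t(g)$, the type is A and the transition is first order. The jump $m$ is nonincreasing in $u$ and tends to zero as $u\uparrow u_t(g)$.*

**B** *If $u>u_t(g)$, the type is B and $m\to0$ as $r\uparrow r_c$.*

**C** *If $u=u_t(g)$, the type is C and $m\to0$ as $r\uparrow r_c$.*

Thus, for each fixed $u<0$, increasing $g$ produces A, C and B in that order, with C occurring exactly once.

The proofs count sign changes of the difference of two trajectories. This method comes from the theory of parabolic equations and of total positivity [9,10].

*The flow.* Write $f=v'$, $w=v''$ and $W=e^{-v}$. Then

$$\dot W=W''-\tfrac12yW'+3W\ln W.$$

The difference $D=W-\tilde W$ of two solutions obeys

$$\dot D=D''-\tfrac12yD'+(3+b)D,\qquad b=3\int_0^1\ln\big[\theta W+(1-\theta)\tilde W\big]\,d\theta.\tag{4}$$

Let $T_t$ be the Ornstein–Uhlenbeck semigroup generated by $\partial^2-\frac12y\partial$. For bounded solutions $b$ is bounded above, and the positive part of $D$ satisfies

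$$D_+(l+t)\le\exp\Big[\int_l^{l+t}(3+\sup_y b)\Big]\,T_tD_+(l).\tag{5}$$

This gives comparison, uniqueness and continuous dependence in the supremum norm among solutions with $W$ bounded on bounded scale intervals.

For existence, start from $e^{-V}+\epsilon$, for which the nonlinearity is Lipschitz, and let $\epsilon\downarrow0$. Two bounds survive this limit. First, $Z=W^{\exp(-3l)}$ satisfies $\dot Z-Z''+yZ'/2=(e^{-3l}-e^{-6l})f^2Z\ge0$. Second,

$$\dot w=w''-(y/2+2f)w'+2w(1-w),\tag{6}$$

and $a(l)=e^{2l}/\sigma$ solves (6) with $a(0^+)=\infty$. Hence

$$W(l+t)\ge[T_tW(l)]^{\exp 3t},\qquad v''\le a(l).\tag{7}$$

So $W$ is positive and smooth. Comparison with $v_\infty$ gives $v\ge y^2/2-Ke^{3l}$, where $K$ denotes a constant that may change from line to line.

At a minimum of $v$ we have $0\le v''\le a$. The derivative of $e^{-3l}\min v$ therefore lies between $0$ and $e^{-3l}a$. Choosing the additive constant so that $e^{-3l}\min v\to0$, we obtain

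$$-\beta(l)\le\min_yv\le0,\qquad\beta(l)=\int_0^\infty e^{-3t}a(l+t)\,dt.\tag{8}$$

By (8), this constant depends continuously on $(r,u,g)$. So does $W(l)$, uniformly in $y$ and locally in $C^1$.

The function $\beta$ is decreasing and is integrable at $0$. Thus, when $\tilde W\le1$ and $t\le1$, the exponential in (5) is at most a universal constant $K_1$. Also, (7) with $t=1$ and (8) give a universal $K_0\ge1$ such that

$$\int_IW(y,l)\,dy\le K_0\quad\text{for all }l\ge0\text{ and all unit intervals }I.\tag{9}$$

By (7), $p(h,l)$ is convex in $h$. It satisfies

$$\partial_lp=\sigma^{-2}\big(e^{-l}p_{hh}+e^{2l}p_h^2\big)-e^{-3l}a.$$

So $p(h,l)-e^{-3l}\beta(l)$ is nondecreasing in $l$. The lower bound on $v$ shows that it is at most $h^2/2+K$. The limit (2) therefore exists, is convex in $h$, and is lower semicontinuous in $(r,u,g)$.

*Sign changes.* For an even function $F$, let $[F]$ be the word formed by its successive signs on $y>0$. Write $\preceq$ for "is a subsequence of".

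**Lemma 1.** *Let $D$ be an even, polynomially bounded solution of (4), with any even continuous $b$ bounded above. Suppose $D(l_0)\not\equiv0$ has $k<\infty$ sign changes on $y>0$. For $l>l_0$, $D(l)$ has at most $k$ zeros there, a zero without sign change being counted twice, and $[D(l)]\preceq[D(l_0)]$.*

*Proof.* The propagator is the Feynman–Kac kernel of a diffusion reflected at $0$. By the Karlin–McGregor formula [9], each of its minors at ordered points is the weighted transition density of independent particles that do not collide. These minors are thus strictly positive.

A strictly totally positive kernel maps a function with $k$ sign changes to one with at most $k$ zeros, counted as stated. It preserves the order of the signs when the number of sign changes is preserved ([9], Karlin, Ch. 5, Thm. 3.1). ∎

In particular $[v-\tilde v]$ is eventually constant, provided it is finite initially. We also use the version for a bounded interval [10]: if $D$ does not vanish at the endpoints, its number of sign changes does not increase.

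If $V-\tilde V$ is nondecreasing on $y>0$, then Lemma 1, applied with every additive constant, shows that $v-\tilde v$ is nondecreasing too. Hence $m\le\tilde m$. In the family (3), $m$ is therefore nonincreasing in $r$ and in $u$.

*Barriers and the order parameter.*

**Lemma 2.** *There is a universal $R$ with the following property. If $W(l_0)\le1/2$ on an interval $J$, then $W(y,l)\le3/4$ whenever $l\ge l_0$ and $e^{-(l-l_0)/2}y$ is at distance at least $R$ from the complement $J^c$.*

*Proof.* Apply (5) with $\tilde W=2^{-\exp3t}$. For $t\le1$,

$$W(l_0+t)\le2^{-\exp3t}+K_1T_t\big[W(l_0)\mathbf 1_{J^c}\big].$$

The operator $T_t$ is a Gaussian average centered at $e^{-t/2}y$, with variance at most 2. By (9), the last term is at most $1/4$ when this center is at a universal distance $R_0$ or more from $J^c$. There $W\le3/4$ for $t\le1$, and $W\le1/2$ at $t=1$. Iterate, and take $R=R_0/(1-e^{-1/2})$. ∎

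**Lemma 3.** *We have $p(0)=0$. Moreover, let $\bar x>0$.*

*(i) If, for arbitrarily large $l$, $v\le0$ at some $x\ge\bar x$, then $m\ge\bar x$.*

*(ii) Suppose $v>0$ for all $x\ge\bar x$ and $l\ge l_0$. Choose $\chi>0$ so that $U\ge(x-\bar x)^2/[2(\sigma+\chi)]$ on $x\ge\bar x$ at $l=l_0$; any large $\chi$ will do. Then this bound holds for all $l\ge l_0$, and $p(h)\le\bar xh+\chi h^2/2$ for $h>0$. In particular $m\le\bar x$.*

*Proof.* By Lemma 2 with $l_0=0$, the points $x_l$ where $v\le0$ form a bounded set. At such a point (7) and (8) give $v'^2\le2a\beta$, so $U_x=O(e^{-5l/2})$. Since $U_{xx}\le1/\sigma$, Taylor's formula gives

$$p(h,l)\ge hx_l-o(1).$$

Together with (8), this proves $p(0)=0$ and (i).

For (ii), the equation for $U$ is $\partial_lU=e^{-l}U_{xx}-e^{2l}U_x^2$. The stated parabola is a subsolution, and it lies below $U$ at $x=\bar x$. Comparison on the half-line preserves the bound, which we then insert in (2). ∎

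*Limits of the flow.*

**Lemma 4.** *For admissible $V$, either $v\to+\infty$, or $v$ converges with all derivatives to $0$, to $v_\infty$, or to a Wilson–Fisher fixed point $v_*$. In the last case $[v_*]=(+-+)$ and the zeros of $v_*$ are simple.*

*Proof.* For $l\ge1$, $W$ is uniformly bounded, so the trajectory is locally precompact by parabolic estimates. The flow has a gradient structure (compare [11]). Indeed, the functional

$$E=\int\big(\tfrac12W'^2-\tfrac32W^2\ln W+\tfrac34W^2\big)d\gamma$$

is bounded below along the trajectory, and $\dot E=-\int\dot W^2d\gamma$. The limit set is therefore a connected set of stationary solutions. By (7), each of them is either zero or positive, and a positive one is determined by its value at $0$.

We now use Matano's argument [10]. If the limit set were not a single point, it would contain positive solutions with $W_1(0)<W_2(0)<W_3(0)$. The function $V+\ln W_2$ is analytic, and it tends to $+\infty$ by (7). It thus has finitely many sign changes. By Lemma 1, $W(0,l)-W_2(0)$ eventually keeps one weak sign. This contradicts the presence of both $W_1$ and $W_3$ in the limit set.

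It remains to classify a finite limit $v\not\equiv0$. It is bounded below, satisfies $w\le1$, and has at most three sign changes on $y>0$. Its zeros are simple by uniqueness for the stationary equation.

At a critical point $w=-3v\ne0$, so minima are negative and maxima are positive. Hence there are finitely many critical points. Beyond the last one, consider

$$\gamma(y)W'(y)=3\int_y^\infty W\ln W\,d\gamma .$$

If $W$ increased to a limit at most 1, the right side would be negative, which is absurd. If it increased to a larger limit, we would get $W'\ge\mathrm{const}/y$, contradicting boundedness. So $W$ decreases, and the same formula shows that it falls below 1.

Consequently, if $f$ has $j$ positive zeros, then $v$ has $j+1$, so $j\le2$. Moreover $f>0$ beyond the last critical point $y_j$, where $y_0=0$.

Let $s=w(y_j)\in(0,1]$. We claim that

$$w'\ge0,\quad\text{and hence}\quad w\ge s,\qquad\text{on }[y_j,\infty).\tag{10}$$

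Otherwise $w'<0$ at some point where $w>0$. By (6), $w''\le0$ from there until $w$ reaches zero. After that, the stationary equation

$$f''-(y/2+2f)f'+\tfrac52f=0\tag{11}$$

makes $f$ concave and decreasing as long as it is positive. Then $f$ vanishes again, a contradiction.

If $j=0$, then $w'(0)=0$ and $w''(0)=-2s(1-s)$. So (10) forces $s=1$ and $v=v_\infty$. The case $j=1$ is the Wilson–Fisher case.

We now exclude $j=2$. Let $\Lambda(I)$ be the lowest Dirichlet eigenvalue of $-\partial^2+\frac12y\partial$ on $I$ in $L^2(\gamma)$. Equivalently, it is that of $-\partial^2+y^2/16-1/4$ in $L^2(dy)$. The eigenfunction $y^5-20y^3+60y$ has positive zeros $\eta_\pm=(10\pm\sqrt{40})^{1/2}$, so

$$\Lambda(0,\eta_-)=\Lambda(\eta_-,\eta_+)=\Lambda(\eta_+,\infty)=\tfrac52 .$$

Note that $\eta_+<4.05$ and $\ell:=\eta_+-\eta_-<2.13$.

Between consecutive zeros of $f$, and also beyond the last one, (11) gives

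$$\int f'^2d\gamma=\int\big(\tfrac52-2f'\big)f^2d\gamma .$$

On $(0,y_1)$ we have $f>0$ and $\int f^2f'd\gamma=\frac16\int yf^3d\gamma>0$. Thus $\Lambda(0,y_1)<5/2$, and $y_1>\eta_-$. On $(y_2,\infty)$, (10) gives

$$\Lambda(y_2,\infty)\le\tfrac52-2s.$$

Therefore $d:=\eta_+-y_2$ lies in $(0,\ell)$.

On $(y_1,y_2)$, the function $\zeta=fW$ solves $-\zeta''+\frac12y\zeta'=(\frac52-3v)\zeta$, and $v\ge v(y_2)=-s/3$. Hence

$$\Lambda(\eta_-,y_2)\le\Lambda(y_1,y_2)\le\tfrac52+s.$$

We compare these bounds using two trial functions in $L^2(dy)$.

First, translate the normalized ground state of $(y_2,\infty)$ to the right by $d$. In that state $\langle y^2\rangle\le16\cdot\frac{11}4=44$. We get

$$2s\le d\sqrt{44}/8+d^2/16<d .$$

Second, stretch the ground state of $(\eta_-,y_2)$ onto $(\eta_-,\eta_+)$. Its kinetic energy falls by at least $\pi^2[(\ell-d)^{-2}-\ell^{-2}]\ge2\pi^2d/\ell^3>2d$. Its potential energy rises by at most $d\eta_+/8<d$. Hence $s>d$.

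The two inequalities are incompatible, so $j\ne2$. ∎

Thus the flow has no non-Gaussian tricritical limit. Spurious fixed points of that kind hampered the computations in [3].

*The approach to the Gaussian fixed point.* Norms and brackets now refer to $L^2(\gamma)$.

**Lemma 5.** *Suppose that $v\to0$.*

*(i) Let $\tilde v\to0$ be a second trajectory, possibly $\tilde v\equiv0$, with different initial data. Then $v-\tilde v$ has at least three sign changes on $y>0$ at every scale.*

*(ii) We have $l(1-W)\to H_6/28800$. For large $l$, $v$ has the word $(-+-+)$ on $(0,6)$ and is positive on $[6,\infty)$.*

*Proof.* In (4), $b\to0$ locally, and $-K(1+y^2)\le b\le K$ for large $l$, by (7) and (8). It follows that $\|bP\|\to0$ for each polynomial $P$. Using $\|y\phi\|^2\le K(\|\phi\|^2+\|\phi'\|^2)$, we also get

$$\langle\phi,b\phi\rangle\le o(1)\,(\|\phi\|^2+\|\phi'\|^2).$$

The operator $\partial^2-\frac12y\partial+3$ has eigenvalue $3-i$ on the Hermite polynomial of degree $2i$. Let $\Pi$ project onto the even polynomials of degree at most $2k$. For a solution $\psi$ of (4), put $n_1=\|\Pi\psi\|$ and $n_2=\|\psi-\Pi\psi\|$. For any small $\epsilon>0$, the estimates above give, at all sufficiently large scales,

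$$\dot n_1\ge(3-k)n_1-\epsilon(n_1+n_2),\qquad\dot n_2\le(2-k)n_2+\epsilon(n_1+n_2).\tag{12}$$

The operator is symmetric. So (12) and Lemma 1 also hold for the adjoint equation, evolved toward decreasing $l$.

Let $k$ be the eventual number of sign changes of $D=W-\tilde W$. Fix a large $l_0$ at which this number has been reached, and let $l_1>l_0$. Consider adjoint solutions $\psi$ for which $\psi(l_1)$ is a nonzero even polynomial of degree at most $2k$.

Counting dimensions, we can choose $\psi(l_0)$ to vanish at the $k$ sign changes of $D(l_0)$. By Lemma 1 it changes sign at these points and nowhere else. We may therefore arrange that $\psi(l_0)D(l_0)\ge0$ and $\|\Pi\psi(l_0)\|=1$.

The cone $n_2\le n_1$ is invariant under (12). Consequently

$$\|\psi(l_0)\|\le\sqrt2,\qquad\|\psi(l_1)\|\le e^{-(3-k-2\epsilon)(l_1-l_0)}.$$

As $l_1\to\infty$, the pairing $\langle\psi(l_0),D(l_0)\rangle$ stays bounded away from zero. Otherwise a weak limit $\psi_\infty$ would satisfy $\|\Pi\psi_\infty\|=1$ and $\psi_\infty D(l_0)=0$ almost everywhere. This is impossible, since $D(l_0)$ has finitely many zeros.

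The pairing is conserved, so for large $l$

$$\|D(l)\|\ge\mathrm{const}\cdot e^{(3-k-2\epsilon)l}.\tag{13}$$

Since $\|D\|\to0$, we must have $k\ge3$. This proves (i).

For (ii), take $D=W-1$, so that $k=3$. We use the mode splitting of [12]. Let $n_+,n_0,n_-$ be the norms of the unstable, neutral ($H_6$) and stable parts of $D$, and let $n$ be their sum. As in (12), with $\epsilon\to0$ as $l\to\infty$,

$$\dot n_+\ge n_+-\epsilon n,\qquad|\dot n_0|\le\epsilon n,\qquad\dot n_-\le-n_-+\epsilon n .$$

For each $\theta>0$, the cone $n_+\ge\theta(n_0+n_-)$ is eventually invariant and forces growth. Hence $n_+=o(n_0+n_-)$.

If $n_0\le n_-$ held at all large scales, $n$ would decay exponentially, contradicting (13). So $\rho=n_-/n_0$ is below 1 at arbitrarily large scales. Since $\dot\rho\le-\rho+2\epsilon(1+\rho)^2$, it follows that $\rho\to0$. Thus

$$D=\alpha(l)H_6+o(\alpha),\qquad\dot\alpha=o(\alpha).$$

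The nonlinear term in the equation for $D$ is $3Q$, where $Q=W\ln W-W+1$. We have $0\le Q\le D^2$, and $Q/D^2\to1/2$ pointwise.

By (5), $|D(l)|\le KT_2|D(l-2)|$, and $T_2$ maps $L^2(\gamma)$ boundedly into $L^4(\gamma)$ [13]. So $D/\alpha$ is bounded in $L^4(\gamma)$, and $Q/\alpha^2\to H_6^2/2$ in $L^{3/2}(\gamma)$. Projecting on $H_6$, we find

$$\frac{\dot\alpha}{\alpha^2}\to\frac32\,\frac{\int H_6^3\,d\gamma}{\int H_6^2\,d\gamma}=\frac32\cdot8\cdot\frac{(6!)^2}{(3!)^3}=28800 .$$

Hence $\alpha\sim-1/(28800\,l)$. The three positive zeros of $H_6$ are below 5, and $v$ has at most three positive zeros. This gives the last assertion. ∎

The $1/l$ decay is the logarithmic law predicted by Wegner and Riedel [14]. Here it is obtained without any smallness assumption on $V$.

*Proof of Theorem 1.* Initially $[v]\preceq(-+-+)$. The word always ends with $+$. It always contains a $-$, since otherwise Lemma 1 would give $\min v>0$ at later scales, contradicting (8). The eventual word is thus one of three. For each we determine the limit from Lemmas 4 and 5.

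*Word $(-+)$.* Here $v(0,l)\le0$, and the Gaussian limit is excluded, so $v\to v_\infty$. The only zero of $v$ stays at bounded $y$. Lemma 3(ii) then applies with arbitrarily small $\bar x$, and $m=0$. This is HT.

*Word $(+-+)$.* Here $v(0,l)\ge0$, and again the Gaussian limit is excluded. If $v\to+\infty$, then Lemma 2 gives $v>0$ on a fixed interval $|x|\le\bar x$ for large $l$. By (8) and Lemma 3(i), $m>0$. This is LT.

Otherwise $v\to v_*$, both zeros stay at bounded $y$, and $m=0$. This is B.

*Word $(-+-+)$.* The limit is $0$ or $v_\infty$. If it is $0$, Lemmas 5(ii) and 3(ii) give type C. If it is $v_\infty$, the following property holds at some scale:

$(*)$ $W\le1/2$ on an interval $J\subset(0,\infty)$ of length greater than $2R$, and $v$ changes sign at most once on $(0,\sup J)$.

Whenever $(*)$ holds, Lemma 2 provides a fixed $\bar x>0$ at which $v$ stays positive. Apply the bounded-interval form of Lemma 1 in the variable $x$, on $[-\bar x,\bar x]$. It shows that $v$ changes sign at most once on $0<x<\bar x$ at all later scales. In particular, **$(*)$ excludes types B and C**.

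In the present case the second negative region must therefore lie beyond $\bar x$, and $m\ge\bar x$ by Lemma 3(i). This is A.

It remains to estimate $p$ for type B. The function $y^2/2-v_*$ is even, convex and nonconstant, so it tends to infinity. For a suitable fixed $y$, put $h=ye^{-l/2}/\sigma\asymp e^{-5l/2}$. For large $l$,

$$p(h)\ge p(h,l)-e^{-3l}\beta=e^{-3l}\big[ay^2/2-v(y,l)-\beta\big]\ge e^{-3l}.$$

Conversely, fix $y_*$ beyond the zeros of $v_*$. For small $\kappa>0$, the function $\kappa[(y-y_*)^2/2+y_*^2]$ is a stationary subsolution of (1) on $y\ge y_*$. It lies below $v$ at a large initial scale, and at $y=y_*$ thereafter. Hence it lies below $v$ at all later scales.

Lemma 3(ii) then applies at each large $l$, with $\bar x=y_*e^{-l/2}$ and $\chi=e^{2l}/\kappa$. It gives $p(e^{-5l/2})\le Ke^{-3l}$. The two bounds prove $p(h)\asymp h^{6/5}$. ∎

*Stability of the types.* In the space of parameters $(r,u,g)$ the following statements hold.

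1. HT is open. At a large scale $v(0)<0$, the only zero of $v$ is simple, and $W\to0$ at infinity. The word $(-+)$ thus persists under perturbation.
2. LT is open. It is equivalent to $W<1/2$ on $[-R-1,R+1]$ at some scale, by Lemmas 2 and 3(i) and Theorem 1.
3. The union of B and LT is open. It is equivalent to $v(0,l)>0$ at some scale.
4. Every point of type A has a neighborhood containing no point of type B or C. Indeed, at a large scale $(*)$ holds with strict inequality and with a simple zero.
5. The function $m$ is continuous at points of type B or C. For any $\bar x>0$, Lemma 3(ii) gives $W<1/4$ on $x\ge2\bar x$ at large scales. Lemmas 2 and 3(ii) then give $m\le3\bar x$ for nearby parameters.

We also need two criteria on the bare potential. Put $Y=2R+3$ and $M=\ln(4K_0)$.

(a) If $V'>0$ on $(0,Y]$ and $V(1)-V(1/2)\ge M$, the type is neither B nor C. Indeed, (9) gives $W(1/2,0)\le2K_0$, so $(*)$ holds at $l=0$ with $J=(1,Y)$.

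(b) If $\min_{[0,Y]}V-\max_IV\ge M$ for some unit interval $I$, the type is LT. Indeed, (9) gives $W(\cdot,0)\le1/4$ on $[-Y,Y]$.

The next lemma shows that a single tricritical potential controls all those that can be compared with it.

**Lemma 6.** *Let $V_t$ be of type C, and let $V\ne V_t$ be admissible, both normalized as in (8). If $[V-V_t]\preceq(+-+)$, then $V$ is neither A nor C. If $[V-V_t]\preceq(-+-)$, then $V$ is neither B nor C.*

*Proof.* Lemma 5(i) excludes C in both cases.

If $V$ is of type A, then for large $l$ the difference $v-v_t$ is negative near $0$ and positive at $y=2$. It is negative again in the outer well of $v$, where $y>6$ and so $v_t>0$. Its word contains $(-+-)$.

If $V$ is of type B, then $v-v_t\to v_*$, so the word eventually contains $(+-+)$.

Each conclusion contradicts the corresponding hypothesis, by Lemma 1. ∎

*Proof of Theorem 2.* We first locate the transition. For large $r$, $V$ is increasing on $y>0$ and so is of type HT. For very negative $r$, criterion (b) applies with $I=[Y+1,Y+2]$. Thus $r_c=\sup\{r:m>0\}$ is finite and locally bounded in $(u,g)$, and $m>0$ for $r<r_c$. By statements 1 and 2, the *transition point* $r=r_c$ is of type A, B or C.

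Suppose some $r_2>r_c$ were not HT. Since $m=0$ there, it would be B or C. No $r\in(r_c,r_2)$ could then be HT. Otherwise the nondecreasing function $v_{r_2}-v_r$ would have a limit with negative second derivative at $0$. By Lemma 5(i), at most one of these $r$ is C, so uncountably many are B.

Their limits are determined by the real number $v_*(0)$. Hence one such $r$, with limit $v_*$, admits other values $r'$ whose limits are arbitrarily close to $v_*$, locally in $C^2$. The function $q=|f_{r'}-f_r|$ solves

$$\dot q=q''-(y/2+2f_r)q'+(5/2-2f_{r'}')q,$$

and it is positive on $y>0$ by the strong maximum principle.

Let $\mathcal M$ be the operator on the right side with both forces replaced by $f_*=v_*'$. It is symmetric for the weight $\gamma e^{-2v_*}$, and (6) says that $\mathcal Mw_*=w_*/2$. Since $w_*(0)<0$, (10) shows that $w_*$ has a last positive zero, beyond which $0<w_*\le1$. Truncating $w_*$ far away gives a bounded interval in $y>0$ on which $\mathcal M$ has a principal Dirichlet eigenvalue $\lambda>0$, with eigenfunction $\phi>0$.

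For $\tau>1$ close to 1,

$$\mathcal M\phi^\tau\ge\tfrac\lambda2\phi^\tau+\tau(\tau-1)\phi^{\tau-2}\phi'^2 .$$

The last term absorbs small changes in the drift. So, for a suitable $r'$ and large $l$, a small multiple of $e^{\lambda l/4}\phi^\tau$ is a subsolution lying below $q$. This contradicts the convergence of both trajectories. Every $r>r_c$ is therefore HT. It follows that points of type B or C occur only at $r=r_c$.

Next we find a tricritical point for each fixed $g$. For $u\ge0$, Descartes' rule allows $V-c$ at most two sign changes, so the transition point is B.

For $u\to-\infty$, choose $\xi$ such that $\xi y^2-N$ has positive derivative on $(0,Y]$. When $|u|$ is large, criterion (a) holds for all $r\ge\xi|u|$. Criterion (b) holds at $r=\xi|u|$, with an interval $I$ on which $N-\xi y^2\ge1$. Hence $r_c\ge\xi|u|$ and the transition point is A.

Let $u_t$ be the infimum of those $u$ such that all transition points with $u'\ge u$ are B. Transition points with $u\downarrow u_t$ accumulate at some $(r,u_t)$. By statements 1, 2 and 4, this point is B or C, and so $r=r_c(u_t,g)$.

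Suppose it were B. For small $\epsilon$, the point $(r+\epsilon,u_t)$ is HT. The point $(r-\epsilon,u_t)$ is LT, by statement 3 and because $m>0$ there. Both types persist for nearby $u$, so the nearby transition points lie within $\epsilon$ of $r$. By statement 3 they are B, which contradicts the definition of $u_t$. The point is therefore C, and $u_t<0$.

Any other transition potential with the same $g$ differs from this one by $c+c'y^2+(u-u_t)N$, for some constants $c,c'$. By Descartes' rule, the word of this difference is $\preceq(+-+)$ for $u>u_t$, and $\preceq(-+-)$ for $u<u_t$. Lemma 6 gives type B in the first case and type A in the second. Statement 5 gives the continuity of $m$ in cases B and C.

Now consider the jump. Take $u_1<u_2<u_t$. Let $V_1$ be the transition potential at $u_1$, and let $V_2^\epsilon$ be the potential at $u_2$ with $r=r_c+\epsilon$. For every $c$ we have $[V_2^\epsilon-V_1-c]\preceq(+-+)$. By Lemma 1, $v_2^\epsilon-v_1$ is then quasiconvex on $y\ge0$, and hence so is $p_1-p_2^\epsilon$ on $h\ge0$.

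This last function vanishes at $0$ and has slope $m_1>0$ there, so it is nonnegative. Letting $\epsilon\downarrow0$ and using lower semicontinuity, we obtain $p_2\le p_1$. Thus $m_2\le m_1$.

The function $r_c$ is nonincreasing in $u$, and it is upper semicontinuous because HT is open. So the transition point tends to the tricritical one as $u\uparrow u_t$. By statement 5 the jump tends to zero.

Finally we vary $g$. For $g'>g$, the transition potential at $(u_t(g),g')$ differs from the tricritical one at $g$ by $c+c'y^2+(g'-g)G$. By Lemma 6 it is B, so $u_t(g')<u_t(g)$. The set of type C points is closed, by statements 1, 3 and 4. Since $r_c$ and $u_t$ are locally bounded, $u_t$ is continuous.

For fixed $u<0$, choose $r_*$ so that $r_*y^2+uN$ satisfies (a). Then (a) holds for all $r\ge r_*$ and all $g$, while (b) holds at $r_*$ for small $g$. The transition point is then A. Hence $u_t(g)\to0$ as $g\to0$.

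Suppose, to finish, that $|u_t|\le u_*$ as $g\to\infty$. The normalized tricritical potential $V+c$ has the word $(-+-+)$. So $c<0$ and $r>0$, and there are points $0<z<z'$ with $V(z)>|c|$ and $V'(z')<0$. The inequality

$$2rz'+gG'(z')<u_*N'(z')$$

forces $z'\to0$, and it gives $|c|<V(z)\le u_*z'N'(z')\to0$. It follows that

$$\int W(y,0)\,dy\le e^{|c|}\int e^{u_*N-gG}\,dy\to0 .$$

By (5) with $\tilde W=0$, we get $\sup_yW(y,1)\to0$, which contradicts (8). Hence $u_t(g)\to-\infty$. ∎

Within the local potential approximation, then, the three trajectories found in [1] describe the whole transition surface of the family (3). That surface has one first-order part and one Ising-like part, separated by a single monotone tricritical curve, with no reentrance at strong coupling. However negative the φ⁴-coefficient may be, a sufficiently large stabilizing term restores the Wilson–Fisher limit. Its sign alone therefore cannot decide the nature of the transition.

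These results concern the smooth-cutoff equation (1). We have not treated the sharp-cutoff equation of [1], the lattice models of [6,7], or the validity of the mapping from the RPM to a scalar Hamiltonian. Numerically there is only one Wilson–Fisher fixed point [3]; its uniqueness is neither proved nor used here.

---

[1] N. V. Brilliantov, J. P. Valleau, C. Bagnuls and C. Bervillier, "Peculiarity of the Coulombic Criticality?", arXiv preprint (June 1997); see also N. V. Brilliantov, C. Bagnuls and C. Bervillier, Phys. Lett. A **245**, 274 (1998).

[2] E. Luijten, M. E. Fisher and A. Z. Panagiotopoulos, Phys. Rev. Lett. **88**, 185701 (2002).

[3] C. Bagnuls and C. Bervillier, "Renormalization group domains of the scalar Hamiltonian", hep-th/0002254.

[4] N. Tetradis and D. F. Litim, Nucl. Phys. B **464**, 492 (1996); D. F. Litim and M. J. Trott, "Asymptotic safety of scalar field theories", arXiv:1810.01678.

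[5] G. Felder, Commun. Math. Phys. **111**, 101 (1987).

[6] R. Bauerschmidt, M. Lohmann and G. Slade, "Three-dimensional tricritical spins and polymers", arXiv:1905.03511.

[7] T. S. Gunaratnam, D. Krachun and C. Panagiotis, "Existence of a tricritical point for the Blume–Capel model on $\mathbb Z^d$", arXiv:2210.13394.

[8] J. Polchinski, Nucl. Phys. B **231**, 269 (1984). For the equivalence of (1) with the optimized effective-action flow, see T. R. Morris, JHEP **07**, 027 (2005).

[9] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959); S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

[10] H. Matano, J. Math. Kyoto Univ. **18**, 221 (1978); J. Fac. Sci. Univ. Tokyo IA **29**, 401 (1982); S. Angenent, J. reine angew. Math. **390**, 79 (1988).

[11] G. Zumbach, Nucl. Phys. B **413**, 754 (1994).

[12] S. Filippas and R. V. Kohn, Comm. Pure Appl. Math. **45**, 821 (1992); F. Merle and H. Zaag, *ibid.* **51**, 139 (1998).

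[13] E. Nelson, J. Funct. Anal. **12**, 211 (1973).

[14] F. J. Wegner and E. K. Riedel, Phys. Rev. B **7**, 248 (1973).
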